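\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Spherical sums and maximal Riesz transforms in high dimensions]{On the failure of a dimension-free Carleson theorem for spherical sums and the sharp $L^2$ control of higher order maximal Riesz transforms}
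\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R_k$ be a Riesz transform of order $k$ on $\R^d$ and let $R_k^*$ be its maximal truncation. A single truncation of $R_k$ is known to be dominated in $L^2$ by $R_k$ with constant $1$. We show that the best dimension-free constant in $\|R_k^*f\|_{2}\le A\|R_kf\|_{2}$ is comparable to $\log k$.

The lower bound comes from our main result: Carleson's theorem has no dimension-free analogue for spherical partial sums. The $L^2$ norm of their maximal operator on $\R^d$ or $\T^d$ is at least $c\sqrt d/(\log d)^3$, and the Rademacher--Menshov bound for them is sharp in high dimensions. Moreover, there is a square integrable Gaussian functional whose Wiener chaos expansion diverges almost surely. Finally, for every bounded continuous $\psi$, the $L^2(\R^d)$ norm of the operator $\sup_{\lambda>0}|\psi(\sqrt{-\Delta}-\lambda)f|$ converges, as $d\to\infty$, to the Fourier--Stieltjes norm of $\psi$.
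\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge2$ and let $P\ne0$ be a harmonic polynomial on $\R^d$, homogeneous of degree $k\ge1$. The associated truncated Riesz transforms of order $k$ are
\[
R_k^tf(x)=\frac{\Gamma(\frac{d+k}2)}{\pi^{d/2}\Gamma(\frac k2)}\int_{|y|>t}\frac{P(y)}{|y|^{d+k}}f(x-y)\,dy,\qquad t>0.
\]
We put $R_kf=\lim_{t\to0^+}R_k^tf$ and $R_k^*f=\sup_{t>0}|R_k^tf|$. By \cite[Proposition 2.1]{kwz} and \cite[Proposition 2.1]{kkw} there is a factorization
\begin{equation}\label{eq:fact}
R_k^t=m_k(t\sqrt{-\Delta})R_k,\qquad m_k(r)=\frac{2^{d/2}\Gamma(\frac{d+k}2)}{\Gamma(\frac k2)}\int_r^\infty s^{-d/2}J_{d/2+k-1}(s)\,ds.
\end{equation}
Denote by $A(k,d)$ the best constant in the inequality
\begin{equation}\label{eq:control}
\|R_k^*f\|_{L^2(\R^d)}\le A(k,d)\|R_kf\|_{L^2(\R^d)}.
\end{equation}
The range of $R_k$ is dense in $L^2(\R^d)$, so $A(k,d)$ is the $L^2$ norm of the maximal operator $\sup_{t>0}|m_k(t\sqrt{-\Delta})f|$. In particular it does not depend on $P$.

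The finiteness of $A(k,d)$ and of its $L^p$ analogue is due to Mateu, Orobitg, P\'erez and Verdera \cite{mv,mov,mopv}. Dimension-free bounds were obtained for $k=1$ by Kucharski and Wr\'obel \cite{kw} and by Liu, Melentijevi\'c and Zhu \cite{lmz}, and for all orders by Kucharski, Wr\'obel and Zienkiewicz \cite{kwz}. A shorter proof was recently found by Kucharski and Kwa\'snicki \cite{kk}. In these results the constant is allowed to depend on $k$. On the other hand, Kucharski, Kwa\'snicki and Wr\'obel \cite{kkw} proved that $|m_k|\le1$, so that
\[
\|R_k^tf\|_{L^2(\R^d)}\le\|R_kf\|_{L^2(\R^d)}\qquad\text{for all $k$, $d$ and $t$.}
\]
This raises the question whether \eqref{eq:control} also holds with an absolute constant.

For large $k$ the function $m_k$ resembles the indicator of an interval, so the question leads to the spherical partial sums
\[
S_\rho=\ind_{[0,\rho]}(\sqrt{-\Delta}),\qquad S_*f=\sup_{\rho>0}|S_\rho f|,\qquad S_*^Nf=\sup_{0<\rho\le N}|S_\rho f|,
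\]
on $\R^d$ or on the torus $\T^d$. For $d=1$ the operator $S_*$ is bounded on $L^2$ by the Carleson--Hunt theorem \cite{carleson,hunt}. For $d\ge2$ this is a long-standing problem, see \cite{aap}; Karagulyan \cite{kar} constructed a counterexample for discs which are not concentric. If the balls are replaced by parallel half-spaces, then Carleson's theorem transfers to every dimension with no loss in the constant, and even to $\T^\infty$; see Hedenmalm and Saksman \cite{hs}. For balls there is a dimension-free bound which ignores the geometry altogether. This is the Rademacher--Menshov inequality, see \cite{ks},
\begin{equation}\label{eq:RM}
\Bigl\|\max_{j\le n}|g_1+\dots+g_j|\Bigr\|_2\le C\log(n+1)\,\|g_1+\dots+g_n\|_2,
\end{equation}
valid for arbitrary pairwise orthogonal functions. Our main result says that in high dimensions nothing better is true. Throughout the paper
\[
\ell(d)=\frac{\sqrt d}{(\log d)^3}.
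\]

\begin{theorem}\label{thm:S}
There are absolute constants $c,C>0$ such that for all $d,N\ge2$
\begin{equation}\label{eq:SN}
c\min\{\log N,\ell(d)\}\le\|S_*^N\|_{L^2(\T^d)\to L^2(\T^d)}\le C\log N.
\end{equation}
Furthermore, both on $\R^d$ and on $\T^d$,
\begin{equation}\label{eq:S}
\|S_*\|_{L^2\to L^2}\ge\frac{c\,d^{1/2}}{(\log d)^3},\qquad\|S_*\|_{L^2\to L^{2,\infty}}\ge\frac{c\,d^{1/4}}{(\log d)^{9/2}}.
\end{equation}
\end{theorem}

The weak type estimate in \eqref{eq:S} produces almost everywhere divergence in infinite dimensions. Equip $\R^\infty$ with the standard Gaussian product measure. The Wiener chaos expansion of $f\in L^2(\R^\infty)$ is the orthogonal series $\sum_{j\ge0}I_jf$, where $I_j$ is the projection onto the closed span of the Hermite polynomials of total degree $j$. On $\T^\infty$ we let $S_\rho$ be the projection onto the closed span of the characters $e^{i\xi\cdot x}$ with $\sum_j\xi_j^2\le\rho^2$.

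\begin{corollary}\label{cor:div}
There is a real-valued $f\in L^2(\R^\infty)$ whose Wiener chaos expansion diverges almost surely; in fact
\[
\sup_{n\ge0}\Bigl|\sum_{j=0}^nI_jf\Bigr|=\infty\qquad\text{almost surely.}
\]
There is also a real-valued $f\in L^2(\T^\infty)$ such that $S_*f=\infty$ almost everywhere.
\end{corollary}

We return to Riesz transforms. The answer to the question above is negative, and the dependence on the order can be determined.

\begin{theorem}\label{thm:R}
There are absolute constants $c,C>0$ such that for all $k,d\ge2$
\[
c\min\{\log k,\ell(d)\}\le A(k,d)\le\frac1\pi\log k+C.
\]
Consequently, $\sup_dA(k,d)$ is comparable to $\log k$.
\end{theorem}

The upper bound is obtained by writing the multiplier as a superposition of unitary operators and using the triangle inequality. Our last result shows that for translates of a radial profile this crude method gives the exact answer in the limit of high dimensions. For a bounded continuous $\psi\colon\R\to\C$, let $\|\psi\|_{FS}$ be the total variation of $\mu$ if $\psi(s)=\int e^{isu}\,d\mu(u)$ for a finite complex measure $\mu$. If there is no such measure, let $\|\psi\|_{FS}=\infty$.

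\begin{theorem}\label{thm:psi}
For every bounded continuous $\psi\colon\R\to\C$ we have
\[
\lim_{d\to\infty}\ \sup_{\|f\|_{L^2(\R^d)}=1}\Bigl\|\sup_{\lambda>0}|\psi(\sqrt{-\Delta}-\lambda)f|\Bigr\|_{L^2(\R^d)}=\|\psi\|_{FS}.
\]
\end{theorem}

\begin{remark}
Our examples use a growing number of variables. They do not decide whether $S_*$ is bounded on $L^2(\R^d)$ for a fixed $d\ge2$, nor whether $A(k,d)$ is bounded in $k$ for a fixed $d$. We do not claim that the powers of $d$ in \eqref{eq:S} are optimal.
\end{remark}

\subsection{Overview of the methods and organization of the paper}

Section \ref{sec:con} contains the construction behind all the lower bounds. In Proposition \ref{pro:pair} we find two eigenfunctions $f_0,f_1$ of a periodic space-time Schr\"odinger operator, with eigenvalues $0$ and $1$, and a set $E$ which almost separates them. The mass on the wrong side of $E$ is $O(\gamma^2)$, but the correlation of $f_0$ and $f_1$ on either side has size $\gamma$. Up to a constant, this is the most that the Cauchy--Schwarz inequality allows. The main step is Proposition \ref{pro:switch}. It concatenates two tensor products taken in conjugate bases, an idea borrowed from Shor's quantum error correcting code \cite{shor}.

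In Section \ref{sec:S} we multiply about $\gamma^{-2}$ copies of $f_0+f_1$. The losses of size $\gamma^2$ remain bounded in total, while the gains of size $\gamma$ add up to about $\gamma^{-1}$. The eigenvalues are rescaled at random so that the gains reproduce the Hilbert matrix, which also underlies Menshov's classical examples \cite{ks}. This proves Theorem \ref{thm:S}. Corollary \ref{cor:div} follows by transplantation and a variant of Stein's maximal principle.

Theorem \ref{thm:R} is proved in Section \ref{sec:R} with the help of the Mellin transform of $m_k$. In Section \ref{sec:psi} the same products are used to generate arbitrary phase functions, which gives Theorem \ref{thm:psi}.

\subsection{Notation}

\begin{enumerate}
\item The letters $c,C$ denote positive absolute constants, which may change from line to line. The constants in $O(\cdot)$ are absolute as well.
\item The torus $\T=\R/2\pi\Z$ carries the normalized Haar measure, and $|t|\in[0,\pi]$ is the distance from $t\in\T$ to $0$. The spectrum of a trigonometric polynomial $f=\sum\widehat f(\kappa)e^{i\kappa\cdot z}$ is the support of $\widehat f$.
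\item The operator $\mu(-i\nabla)$ multiplies $e^{i\xi\cdot x}$ by $\mu(\xi)$. Thus our $m_k(r)$ is $m_k(r/2\pi)$ in the notation of \cite{kkw}.
\item We write $\|f\|_{2,\infty}=\sup_{s>0}s\,|\{|f|>s\}|^{1/2}$. The norm of a maximal operator is understood as the supremum of the norms taken over finite sets of parameters.
\item The Banach algebra $\mA$ consists of the sums $F(u)=\sum_{s\in\R}c_se^{isu}$, $u\in\R$, with $\|F\|_\mA=\sum|c_s|<\infty$. For a bounded function $\psi$ on $\R$ we put $\langle\psi,F\rangle=\sum c_s\psi(s)$.
\end{enumerate}

\section{Almost disjoint eigenfunctions and their products}\label{sec:con}

For $\xi\in\Z^D$ let $h(\xi)=\frac12\sum_j\xi_j(\xi_j-1)$; this is a non-negative integer. A \emph{wave} in $D$ variables is a trigonometric polynomial of the form
\[
v(t,x)=\sum_{\xi\in\Z^D}c_\xi e^{i(\xi\cdot x-h(\xi)t)},\qquad(t,x)\in\T\times\T^D.
\]
The inner product of two waves in $L^2(\T^D)$ does not depend on $t$, so we may speak of orthonormal waves. Linear combinations and time translates of waves are waves. So is the product $(v\otimes w)(t,x,x')=v(t,x)w(t,x')$, in which the factors share the time variable. We define the \emph{overlap}
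\[
[v,w](t)=\int_{\T^D}|v(t,x)||w(t,x)|\,dx.
\]
It is multiplicative under $\otimes$, and it is at most $1$ for waves of norm $1$.

Two elementary facts will be used repeatedly; the norms in them are taken in the space variables. First, if $t$ is fixed and $G=\{x:|v(t,x)|\ge|w(t,x)|\}$, then
\begin{equation}\label{eq:sep}
\|\ind_{G^c}v\|_2^2+\|\ind_Gw\|_2^2=\int\min\{|v|,|w|\}^2\,dx\le[v,w](t).
\end{equation}
Second, if $g_l,g_l'$ are functions of norm at most $1$, then by telescoping
\begin{equation}\label{eq:tel}
\|g_1\otimes\dots\otimes g_n-g_1'\otimes\dots\otimes g_n'\|_2\le\sum_l\|g_l-g_l'\|_2.
\end{equation}

We begin with two waves which are almost disjointly supported during one half of the period, while their sum and difference are almost disjointly supported during nearly all of the other half.

\begin{proposition}\label{pro:switch}
For every integer $p\ge16$ there are orthonormal waves $V_0,V_1$ in $D_0\le Cp^5$ variables such that, with $V_\pm=(V_0\pm V_1)/\sqrt2$,
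\begin{align}
[V_0,V_1](t)&\le Ce^{-p/100}\qquad\text{if }|t|\ge\pi/2,\label{eq:far}\\
[V_+,V_-](t)&\le Ce^{-p/100}\qquad\text{if }|t|\le\pi/2-2^{-p}.\label{eq:near}
\end{align}
These four waves are bounded by $2^{D_0}$, and their frequencies satisfy $0\le\xi_j\le2^p+1$.
\end{proposition}

\begin{proof}
\emph{Step 1: one variable.} Since $h(n+1)-h(n)=n$, the function
\[
u_n(t,x)=2^{-1/2}e^{i(nx-h(n)t)}(1+e^{i(x-nt)})
\]
is a wave of norm $1$. Its modulus is $U(x-nt)$, where $U(x)=\sqrt{1+\cos x}$. Hence $[u_0,u_n](t)=1-\delta(nt)$ with $\delta(s)=\frac12\|U-U(\cdot-s)\|_2^2$. The function $U$ is Lipschitz with $\|U'\|_2^2=\frac14$. Also $U\le\sqrt2$ and $\|U^2-U^2(\cdot-s)\|_2^2=2\sin^2\frac s2$. It follows that
\begin{equation}\label{eq:delta}
\tfrac18\sin^2\tfrac s2\le\delta(s)\le\tfrac18s^2.
\end{equation}

\emph{Step 2: blocks.} For $0\le j\le p$ define the \emph{block of level $j$} as the pair
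\[
v_0=\prod_{\nu=0}^j\prod_{l=1}^pu_0(t,x_{\nu l}),\qquad v_1=e^{iy}\prod_{\nu=0}^j\prod_{l=1}^pu_{2^\nu}(t,x_{\nu l}),
\]
and put $v_\pm=(v_0\pm v_1)/\sqrt2$. As $h(0)=h(1)=0$, these are waves in the variables $y$ and $x_{\nu l}$. The factor $e^{iy}$ makes $v_0,v_1$ orthonormal, and
\[
[v_0,v_1](t)=\prod_{\nu=0}^j(1-\delta(2^\nu t))^p.
\]
If $|t|\ge2^{-j}$, then $1\le2^\nu|t|\le\pi$ for some $0\le\nu\le j$. Since $\frac18\sin^2\frac12>\frac1{35}$, we obtain from \eqref{eq:delta}
\begin{equation}\label{eq:bfar}
[v_0,v_1](t)\le e^{-p/35}\qquad\text{if }|t|\ge2^{-j}.
\end{equation}

Now let $|t|\le2^{-j}/p$. Then \eqref{eq:delta} gives $[v_0,v_1](t)\ge1-\frac1{6p}\ge1-\frac1{96}$. By the Cauchy--Schwarz inequality in the variable $y$,
\[
\int_\T|v_0^2-v_1^2|\,dy\le(|v_0|^4+|v_1|^4)^{1/2}\le\bigl||v_0|^2-|v_1|^2\bigr|+\sqrt2\,|v_0||v_1|.
\]
The integral of the first term on the right is at most
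\[
\bigl\||v_0|-|v_1|\bigr\|_2\,\bigl\||v_0|+|v_1|\bigr\|_2=2\bigl(1-[v_0,v_1](t)^2\bigr)^{1/2}\le2/\sqrt{48}.
\]
Since $2v_+v_-=v_0^2-v_1^2$, we conclude that
\begin{equation}\label{eq:bnear}
[v_+,v_-](t)\le\frac1{\sqrt{48}}+\frac1{\sqrt2}<\frac9{10}\qquad\text{if }|t|\le2^{-j}/p.
\end{equation}

\emph{Step 3: concatenation.} The sets $X_j=\{t:2^{-j}\le\pi/2-|t|\le2^{1-j}\}$, $0\le j\le p$, cover the range in \eqref{eq:near}. Choose at most $Cp$ points $s\in X_j$ so that each point of $X_j$ is within $2^{-j}/p$ of one of them. For every such pair $(j,s)$ take $p$ copies of the block of level $j$, with $t$ replaced by $t-s$. This gives $K\le Cp^3$ blocks $(v_0^l,v_1^l)$, each in at most $Cp^2$ variables. Define
\[
V_\pm=v_\pm^1\otimes\dots\otimes v_\pm^K,\qquad V_0=\frac{V_++V_-}{\sqrt2},\qquad V_1=\frac{V_+-V_-}{\sqrt2}.
\]
Both pairs are orthonormal, and the bounds on $D_0$ and on the frequencies are clear. From $|u_n|\le\sqrt2$ we get $|V_\pm|\le2^{D_0/2}$, which gives the pointwise bound.

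If $|t|\le\pi/2-2^{-p}$, then \eqref{eq:bnear} applies to at least $p$ blocks. Thus $[V_+,V_-](t)\le(9/10)^p$, which proves \eqref{eq:near}.

Let $|t|\ge\pi/2$. Then $|t-s|\ge2^{-j}$ for all $s\in X_j$, so \eqref{eq:bfar} applies to every block. Let $Z_l$ be equal to $1$ where $|v_0^l|\ge|v_1^l|$ and to $-1$ elsewhere. By \eqref{eq:sep} we have $\|Z_lv_\pm^l-v_\mp^l\|_2\le\sqrt2\,e^{-p/70}$. For $Z=Z_1\otimes\dots\otimes Z_K$, inequality \eqref{eq:tel} gives $\|ZV_\pm-V_\mp\|_2\le\sqrt2\,Ke^{-p/70}$. Therefore
\[
\|\ind_{\{Z=-1\}}V_0\|_2=\tfrac12\|ZV_0-V_0\|_2\le Ke^{-p/70},\qquad\|\ind_{\{Z=1\}}V_1\|_2=\tfrac12\|ZV_1+V_1\|_2\le Ke^{-p/70}.
\]
By the Cauchy--Schwarz inequality $[V_0,V_1](t)\le2Ke^{-p/70}$, and \eqref{eq:far} follows.
\end{proof}

\begin{proposition}\label{pro:pair}
For every sufficiently large integer $r$ there are positive integers $D\le Cr^6$ and $T\le e^{Cr}$, a measurable set $E\subset\T\times\T^D$, and trigonometric polynomials $f_0,f_1$ on $\T\times\T^D$ with the following properties.
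\begin{enumerate}
\item[(a)] For $\sigma=0,1$ we have $\|f_\sigma\|_2=1$ and $\|f_\sigma\|_\infty\le3\cdot2^D$, and every $(\tau,\xi)$ in the spectrum of $f_\sigma$ satisfies $\tau+h(\xi)=\sigma$ and $|\tau|\le T$.
\item[(b)] The numbers
\[
\alpha=\int_E|f_0|^2,\qquad\beta=\int_{E^c}|f_1|^2,\qquad\gamma=\int_{E^c}f_1\overline{f_0}
\]
satisfy $\frac142^{-r/2}\le\gamma\le2^{-r/2}$ and $\alpha+\beta\le C\gamma^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta=2^{-r/2}$. Apply Proposition \ref{pro:switch} with $r\le p\le Cr$ so large that the right-hand sides of \eqref{eq:far} and \eqref{eq:near} are at most $\theta^6$. Consider the following waves in $D=rD_0$ variables:
\[
a=V_0^{\otimes r},\qquad w=V_+^{\otimes r},\qquad b=\frac{w-\theta a}{\sqrt{1-\theta^2}}.
\]
The inner product of $w$ and $a$ is $\theta$, so $a$ and $b$ are orthonormal. We define $E$ through its sections $E_t\subset\T^D$. Errors in identities between functions are measured in $L^2(\T^D)$, and we note that $r\theta^3=O(\theta^2)$.

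For $|t|\ge\pi/2$ let $G=\{|V_0|\ge|V_1|\}\subset\T^{D_0}$ and let $E_t$ be the complement of $G^r$. By \eqref{eq:sep} and \eqref{eq:far},
\[
\ind_GV_0=V_0+O(\theta^3),\qquad\ind_GV_+=2^{-1/2}V_0+O(\theta^3).
\]
Hence \eqref{eq:tel} gives $\ind_{G^r}a=a+O(\theta^2)$ and $\ind_{G^r}w=\theta a+O(\theta^2)$. This means that
\begin{equation}\label{eq:Efar}
\ind_{E_t}a=O(\theta^2),\qquad\ind_{E_t^c}b=O(\theta^2)\qquad\text{if }|t|\ge\pi/2.
\end{equation}
For $|t|<\pi/2$ let $E_t=\{|V_+|\ge|V_-|\}^r$. If $|t|\le\pi/2-2^{-p}$, the same argument with \eqref{eq:near} gives $\ind_{E_t}w=w+O(\theta^2)$ and $\ind_{E_t}a=\theta w+O(\theta^2)$. Thus
\begin{equation}\label{eq:Enear}
\ind_{E_t}a=O(\theta),\qquad\ind_{E_t^c}b=-\theta a+O(\theta^2)\qquad\text{if }|t|\le\pi/2-2^{-p}.
\end{equation}
The remaining times have measure at most $2^{-p}\le\theta^2$. Integrating in $t$, we obtain from \eqref{eq:Efar} and \eqref{eq:Enear} that $\int_E|a|^2+\int_{E^c}|b|^2=O(\theta^2)$ and
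\[
\int_{E^c}e^{it}b\,\overline a=-\frac{\theta}{2\pi}\int_{-\pi/2}^{\pi/2}e^{it}\,dt+O(\theta^2)=-\frac\theta\pi+O(\theta^2).
\]
Let $f_0=a$ and let $f_1$ be the unimodular multiple of $e^{it}b$ for which $\gamma>0$. Then (b) holds for large $r$. Property (a) holds with $T=1+D4^p$, because $a$ and $b$ are waves.
\end{proof}

We now form products, in which each factor has its own time variable. Fix $r$ and the objects from Proposition \ref{pro:pair}. Given $\omega_1,\dots,\omega_n>0$ and unimodular numbers $\zeta_1,\dots,\zeta_n$, define for $z=(z_1,\dots,z_n)\in(\T\times\T^D)^n$
\begin{equation}\label{eq:f}
f(z)=\prod_{l=1}^n\frac{f_0(z_l)+\zeta_lf_1(z_l)}{\sqrt2},\qquad\Lambda(z)=\sum_{l=1}^n\omega_l\ind_E(z_l),\qquad\Omega=\sum_{l=1}^n\omega_l.
\end{equation}
Since $f_0$ and $f_1$ have disjoint spectra, $\|f\|_2=1$. Write $f=\sum_\lambda f^\lambda$, where $f^\lambda$ collects the frequencies $\kappa=(\tau_l,\xi_l)_{l\le n}$ with $\sum_l\omega_l(\tau_l+h(\xi_l))=\lambda$. Only finitely many $\lambda$ occur, and they lie in $[0,\Omega]$.

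\begin{proposition}\label{pro:prod}
In the above setting the following statements hold.
\begin{enumerate}
\item[(a)] For every bounded function $\psi$ on $\R$,
\begin{equation}\label{eq:pairing}
\int\sum_\lambda\psi(\lambda-\Lambda(z))f^\lambda(z)\overline{f(z)}\,dz=\langle\psi,F\rangle,\qquad F(u)=\prod_{l=1}^nF_{\zeta_l}(\omega_lu),
\end{equation}
where
\begin{equation}\label{eq:Fzeta}
F_\zeta(u)=1+i\gamma\im\bigl(\zeta(e^{iu}-1)\bigr)+\frac\beta2(e^{iu}-1)+\frac\alpha2(e^{-iu}-1).
\end{equation}
\item[(b)] Let $q>0$, $d\ge4n(D+1)$ and $\rho_q=(\Omega q(16q+D))^{1/2}$. There is an injective affine map $\Phi\colon\R^{n(D+1)}\to\R^d$ such that
\begin{equation}\label{eq:shell}
0\le|\Phi(\kappa)|^2-\rho_q^2-8q\lambda\le\Omega T^2
\end{equation}
for all $\kappa$ in the spectrum of $f^\lambda$. If $q$ and all $\omega_l$ are integers, then $\Phi$ can be chosen with integer coefficients.
\end{enumerate}
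\end{proposition}

\begin{proof}
Both sides of \eqref{eq:pairing} are finite linear combinations of values of $\psi$, so it suffices to consider $\psi(s)=e^{isu}$, $u\in\R$. Then the integral factorizes, and we need only compute
\[
\frac12\int e^{-iu\ind_E}(f_0+e^{iu}\zeta f_1)\overline{(f_0+\zeta f_1)}=1+\frac{e^{iu}-1}2(\beta+\zeta\gamma)+\frac{e^{-iu}-1}2(\alpha-\overline\zeta\gamma).
\]
Here we used $\int_Ef_0\overline{f_1}=-\gamma$, which follows from orthogonality. The right-hand side is $F_\zeta(u)$, and (a) is proved.

For (b), choose $e_l,e_l'\in\R^4$ with $|e_l|^2=\omega_l$ and $|e_l'|^2=q\omega_l$. In the integer case we may take $e_l,e_l'\in\Z^4$ by Lagrange's four squares theorem. Let $\Phi(\kappa)$ be the vector formed by the blocks $(4q+\tau_l)e_l$ and $(2\xi_{l,j}-1)e_l'$, where $l\le n$ and $j\le D$, followed by zeros. Then
\[
|\Phi(\kappa)|^2=\rho_q^2+8q\sum_l\omega_l(\tau_l+h(\xi_l))+\sum_l\omega_l\tau_l^2,
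\]
which gives \eqref{eq:shell}.
\end{proof}

The last tool is a standard transference principle, cf.\ \cite{kt}. We include the proof because no dimensional constant may be lost.

\begin{proposition}\label{pro:trans}
Let $f$ be a trigonometric polynomial on $\T^M$ and let $\Phi\colon\R^M\to\R^d$ be injective and affine. Let $\mu_1,\dots,\mu_J$ be bounded measurable functions on $\R^d$, continuous at $\Phi(\kappa)$ for all $\kappa$ in the spectrum of $f$. Let $Y$ stand for $L^2$ or $L^{2,\infty}$. If the operator $g\mapsto\max_j|\mu_j(-i\nabla)g|$ maps $L^2(\R^d)$ to $Y(\R^d)$ with norm at most $B$, then
\[
\Bigl\|\max_j\Bigl|\sum_\kappa\mu_j(\Phi(\kappa))\widehat f(\kappa)e^{i\kappa\cdot z}\Bigr|\Bigr\|_{Y(\T^M)}\le B\|f\|_2.
\]
\end{proposition}

\begin{proof}
Let $\Theta\colon\R^d\to\R^M$ be the transpose of the linear part of $\Phi$; it is surjective. Let $K$ be the sum of a cube in $\ker\Theta$ and the parallelepiped in $(\ker\Theta)^\perp$ which $\Theta$ maps onto $[0,2\pi)^M$. For every positive integer $\nu$, the map $\Theta$ sends the normalized Lebesgue measure on $\nu K$ to the Haar measure of $\T^M$. We test the maximal operator on
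\[
g_\nu(y)=\ind_{\nu K}(y)\sum_\kappa\widehat f(\kappa)e^{i\Phi(\kappa)\cdot y}=\ind_{\nu K}(y)e^{i\Phi(0)\cdot y}f(\Theta y).
\]
After normalization, the functions $|\widehat{\ind_{\nu K}}|^2$ form an approximate identity. Hence, by Plancherel's theorem,
\[
\Bigl\|\mu_j(-i\nabla)g_\nu-\ind_{\nu K}\sum_\kappa\mu_j(\Phi(\kappa))\widehat f(\kappa)e^{i\Phi(\kappa)\cdot y}\Bigr\|_{L^2(\R^d)}=o(|\nu K|^{1/2}).
\]
Divide by $|\nu K|^{1/2}$ and let $\nu\to\infty$. In the weak type case the error is removed by Chebyshev's inequality.
\end{proof}

\section{Spherical sums --- proofs of Theorem \ref{thm:S} and Corollary \ref{cor:div}}\label{sec:S}

Theorem \ref{thm:S} will be deduced from the following example.

\begin{proposition}\label{pro:g}
There are absolute constants $c_0>0$ and $Q_0\ge8$ with the following property. If $Q\ge Q_0$ is an integer and $\log Q\le c_0\ell(d)$, then there is a trigonometric polynomial $g$ on $\T^d$, with spectrum in $\{1\le|\xi|\le Q^2\}$, such that
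\[
\|g\|_2=1,\qquad\|S_*g\|_2\ge c\log Q,\qquad\|S_*g\|_{2,\infty}\ge\frac{c\,(\log Q)^{1/2}}{(\log\log Q)^3}.
\]
\end{proposition}

\begin{proof}
Let $L=\sum_{j=1}^Q1/j$ and let $\eps\in(0,1)$ be a small absolute constant, to be fixed in Step 1. Choose $r$ with $\eps/(2L)\le2^{-r/2}\le\eps/L$, apply Proposition \ref{pro:pair}, and put $n=\lfloor\eps L/\gamma\rfloor$. Since $\eps/(8L)\le\gamma\le\eps/L$ and $L\ge2$, we have
\begin{equation}\label{eq:par}
n\le8L^2,\qquad\tfrac34\eps L\le n\gamma\le\eps L,\qquad n\gamma^2\le\eps^2.
\end{equation}

\emph{Step 1: choice of the weights.} In \eqref{eq:f} take all $\zeta_l=1$, and let $\omega_1,\dots,\omega_n$ be independent random variables with $\Pp(\omega_l=j)=1/(jL)$ for $j=1,\dots,Q$. Denote
\[
s(u)=\sum_{j=1}^Q\frac{\sin ju}j,\qquad\eta(u)=\min\{1,Q|u|\}.
\]
These sine sums are bounded uniformly in $Q$ and $u$, so $|s(u)|\le C\eta(u)$. By \eqref{eq:Fzeta} and independence,
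\[
\E F(u)=(1+\chi(u))^n,\qquad\chi(u)=\frac{i\gamma}Ls(u)+O(\gamma^2\eta(u)).
\]
From \eqref{eq:par} we get $n|\chi|\le C\eps\eta$. As $|(1+\chi)^n-1-n\chi|\le e^{n|\chi|}-1-n|\chi|$, it follows that
\begin{equation}\label{eq:EF}
\E F(u)-1=\frac{in\gamma}Ls(u)+O(\eps^2\eta(u)),
\end{equation}
with a constant independent of $\eps$. For every integer $j$,
\[
\frac1{2\pi i}\int_{-\pi}^\pi(e^{iju}-1)\cot\frac u2\,du=\frac1{2\pi}\int_{-\pi}^\pi\sin(ju)\cot\frac u2\,du=\sgn j.
\]
Moreover $F(0)=1$ and $\int_{-\pi}^\pi\eta(u)|\cot\frac u2|\,du\le CL$. Thus \eqref{eq:EF} gives
\[
\E\langle\sgn,F\rangle=\frac1{2\pi i}\int_{-\pi}^\pi(\E F(u)-1)\cot\frac u2\,du=n\gamma+O(\eps^2L).
\]
We fix $\eps$ so small that the error is at most $\eps L/4$. Then we fix integers $\omega_l\in[1,Q]$ for which $|\langle\sgn,F\rangle|\ge\eps L/2$. From now on $r\le C\log L$.

Let $f^*=\max_j|\sum_{\lambda\le j}f^\lambda|$. Since $|\sum_\lambda\sgn(\lambda-\Lambda)f^\lambda|\le3f^*$ pointwise, \eqref{eq:pairing} yields
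\begin{equation}\label{eq:main}
\int f^*|f|\ge\frac{\eps L}6.
\end{equation}
In particular $\|f^*\|_2\ge\eps L/6$.

\emph{Step 2: the weak norm.} Let $\varphi=(f_0+f_1)/\sqrt2$. With respect to the probability measure $|f|^2\,dz$, the function $\log|f|$ is a sum of $n$ independent random variables. Each of them has second moment
\[
\int|\varphi|^2\log^2|\varphi|\le1+\log^2\|\varphi\|_\infty\le Cr^{12}.
\]
Thus the standard deviation of $\log|f|$ is at most $CL(\log L)^6$. The indices $\lambda$ are integers in $[0,nQ]$, so \eqref{eq:RM} gives $\|f^*\|_2\le C_1L$ with an absolute $C_1$.

Put $Y_j=\{e^j\le|f|<e^{j+1}\}$. By Chebyshev's inequality there is a set $\mathcal J$ of at most $CL(\log L)^6$ integers such that the complement $X$ of $\bigcup_{j\in\mathcal J}Y_j$ satisfies $\|\ind_Xf\|_2\le\eps/(12C_1)$. The set $X$ contributes at most $\eps L/12$ to the integral in \eqref{eq:main}. Using $\int_Yf^*\le2|Y|^{1/2}\|f^*\|_{2,\infty}$, we obtain
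\[
\frac{\eps L}{12}\le\sum_{j\in\mathcal J}\int_{Y_j}f^*|f|\le2e\|f^*\|_{2,\infty}\sum_{j\in\mathcal J}\|\ind_{Y_j}f\|_2\le2e\,(\#\mathcal J)^{1/2}\|f^*\|_{2,\infty}.
\]
Therefore $\|f^*\|_{2,\infty}\ge cL^{1/2}(\log L)^{-3}$.

\emph{Step 3: passage to spheres.} We have $4n(D+1)\le CL^2(\log L)^6$ and $L\le2c_0\ell(d)$. Hence $4n(D+1)\le d$ if $c_0$ is small. Take the integer map $\Phi$ from Proposition \ref{pro:prod}(b) with $q=\Omega T^2$, let $\Theta$ be the transpose of its linear part, and put
\[
g(y)=\sum_\kappa\widehat f(\kappa)e^{i\Phi(\kappa)\cdot y}=e^{i\Phi(0)\cdot y}f(\Theta y),\qquad y\in\T^d.
\]
By \eqref{eq:shell}, the spectra of the functions $f^\lambda$ are sent into disjoint spherical shells whose radii increase with $\lambda$. Thus $S_*g\ge f^*\circ\Theta$. The map $\Theta$ is a surjective homomorphism of tori, so it preserves measure, and the three norm estimates follow. Finally, $\Omega\le8L^2Q$ and $D,T\le L^C$. Hence $1\le|\Phi(\kappa)|^2\le L^CQ^3\le Q^4$ on the spectrum of $f$, provided that $Q_0$ is large.
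\end{proof}

\subsection{Proof of Theorem \ref{thm:S}}
On $\T^d$ the numbers $|\xi|^2$ are integers, so the upper bound in \eqref{eq:SN} is a case of \eqref{eq:RM}. For the lower bound use Proposition \ref{pro:g} with $Q=\lfloor\min\{\sqrt N,e^{c_0\ell(d)}\}\rfloor$. For \eqref{eq:S} on $\T^d$ use it with $Q=\lfloor e^{c_0\ell(d)}\rfloor$. If $Q<Q_0$, the claims hold with a small $c$ because all the norms are at least $1$. The bounds on $\R^d$ follow from Proposition \ref{pro:trans}, applied to the identity map and to indicators of balls with radii $\rho$ such that $\rho^2\in\Z+\frac12$.

\subsection{Proof of Corollary \ref{cor:div}}
We treat both spaces together. Let $\Pi_n=I_0+\dots+I_n$ on $\R^\infty$ and $\Pi_n=S_{\sqrt n}$ on $\T^\infty$, and let $\Pi_*g=\sup_n|\Pi_ng|$. A polynomial means an algebraic or a trigonometric polynomial, respectively, in finitely many variables. We claim that there is no finite $B$ such that
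\begin{equation}\label{eq:weak}
\|\Pi_*g\|_{2,\infty}\le B\|g\|_2\qquad\text{for all polynomials }g.
\end{equation}
On $\T^\infty$ this follows from Proposition \ref{pro:g}.

In the Gaussian case we transplant in the spirit of Kenig, Stanton and Tomas \cite{kst}. Suppose that \eqref{eq:weak} holds. By density it holds for all square integrable functions of $d$ Gaussian variables. On such functions the $\Pi_n$ are spectral projections of $\mL=-\Delta+x\cdot\nabla$. For $\delta>0$ the map
\[
U_\delta g(y)=(2\pi)^{-d/4}\delta^{d/2}e^{-\delta^2|y|^2/4}g(\delta y)
\]
is unitary from the Gaussian $L^2$ space onto $L^2(\R^d,dy)$. It transforms $\delta^2\mL$ into
\[
\mL_\delta=-\Delta+\tfrac14\delta^4|y|^2-\tfrac12\delta^2d.
\]
As $\delta\to0$, these operators converge to $-\Delta$ on the common core $C_c^\infty(\R^d)$, hence in the strong resolvent sense. Since $-\Delta$ has no eigenvalues, $\ind_{(-1,\rho^2)}(\mL_\delta)\to S_\rho$ strongly; see \cite[Theorems VIII.24 and VIII.25]{rs}.

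Fix $v\in L^2(\R^d,dy)$ of norm $1$ and finitely many radii $\rho_j$. Then the functions $G_\delta=\max_j|\ind_{(-1,\rho_j^2)}(\mL_\delta)v|$ converge in $L^2$ to $G=\max_j|S_{\rho_j}v|$. We have $G_\delta\le U_\delta\Pi_*U_\delta^{-1}v$, so \eqref{eq:weak} and a change of variables give
\[
s^2\int_{\{G_\delta>s\}}e^{-\delta^2|y|^2/2}\,dy\le B^2,\qquad s>0.
\]
By Fatou's lemma along an almost everywhere convergent subsequence, $\|G\|_{2,\infty}\le B$. As $d$ is arbitrary, this contradicts \eqref{eq:S}, and the claim is proved.

The rest is a form of Stein's argument \cite{stein61}. The operators $\Pi_n$ preserve constants and commute with complex conjugation, so \eqref{eq:weak} fails already for real polynomials of mean zero. By scaling, for every $j\ge1$ there is such a polynomial $g_j$ with
\[
p_j:=\Pp(\Pi_*g_j>j)>2^j\|g_j\|_2^2.
\]
For each $j$ take $\lceil1/p_j\rceil$ copies of $g_j$. Place all these copies in pairwise disjoint sets of variables and list them as $\varphi_1,\varphi_2,\ldots$ They are independent and orthogonal, and $\sum_l\|\varphi_l\|_2^2\le2$. For every $K$ the series $\sum_l\Pp(\Pi_*\varphi_l>K)$ diverges, so the Borel--Cantelli lemma applies. Thus almost every $x$ satisfies
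\begin{equation}\label{eq:x}
\sup_l\Pi_*\varphi_l(x)=\infty,\qquad\sum_l|\Pi_n\varphi_l(x)|^2<\infty\quad\text{for all }n.
\end{equation}

Let $\eps=(\eps_l)$ be independent random signs and let $f_\eps=\sum_l\eps_l\varphi_l\in L^2$. Fix $x$ satisfying \eqref{eq:x}. The series $\Sigma_n(x,\eps)=\sum_l\eps_l\Pi_n\varphi_l(x)$ converge for almost all $\eps$. Given $K$, choose $l$ and $n$ with $|\Pi_n\varphi_l(x)|>K$. Changing the sign of $\eps_l$ shows that $|\Sigma_n(x,\eps)|>K$ with probability at least $\frac12$. Hence $\sup_n|\Sigma_n(x,\eps)|=\infty$ with probability at least $\frac12$. Each $\Pi_*\varphi_l(x)$ is finite, so this is a tail event and its probability is $1$. By Fubini's theorem, for almost every $\eps$ the series $\Sigma_n(\cdot,\eps)$ represent the functions $\Pi_nf_\eps$, and $\Pi_*f_\eps=\infty$ almost everywhere. This proves Corollary \ref{cor:div}.

\section{Riesz transforms --- proof of Theorem \ref{thm:R}}\label{sec:R}

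By \eqref{eq:fact} we have $m_k(r)=\int_r^\infty w(t)\,dt$, where $w$ is a multiple of $t^{-d/2}J_{d/2+k-1}(t)$. This function is integrable because $d\ge2$. By \cite[equation 10.22.43]{dlmf},
\[
W(u):=\int_0^\infty t^{iu}w(t)\,dt=2^{iu}\,\frac{\Gamma(\frac{k+iu}2)}{\Gamma(\frac k2)}\,\frac{\Gamma(\frac{d+k}2)}{\Gamma(\frac{d+k-iu}2)},\qquad u\in\R.
\]

\begin{proposition}\label{pro:W}
For $k,d\ge2$ there is a real number $a$ such that $W_0(u)=e^{-iau}W(u)$ satisfies
\[
|W_0(u)|\le(1+u^2/k^2)^{-1/2},\qquad|W_0(u)-1|\le u^2/k.
\]
\end{proposition}

\begin{proof}
By \cite[equation 5.8.3]{dlmf},
\[
|W(u)|^2=\prod_{j=0}^\infty\frac{1+u^2/(d+k+2j)^2}{1+u^2/(k+2j)^2}.
\]
This decreases in $d$, and for $d=2$ it telescopes to $(1+u^2/k^2)^{-1}$.

Take the continuous branch of $\log W$ which vanishes at $0$. Its derivative at $0$ is purely imaginary; call it $ia$. From $(\log\Gamma)''(z)=\sum_{j\ge0}(z+j)^{-2}$ we get
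\[
|(\log W)''(u)|\le\frac12\sum_{j\ge0}(k/2+j)^{-2}\le\frac2k.
\]
Hence $|\log W_0(u)|\le u^2/k$. The real part of $\log W_0$ is non-positive, so the second estimate follows.
\end{proof}

We shall use the following form of Fourier inversion. Let $w_1,w_2\in L^1(\R)$ and $W_j(u)=\int e^{ius}w_j(s)\,ds$, and assume that $(W_1(u)-W_2(u))/u$ is integrable. Then
\begin{equation}\label{eq:inv}
\int_s^\infty(w_1-w_2)=\frac1{2\pi i}\int_\R e^{-ius}\,\frac{W_1(u)-W_2(u)}u\,du.
\end{equation}
Indeed, both sides are continuous, vanish at $+\infty$, and have the same distributional derivative. Note that $m_k(e^{a+s})=\int_s^\infty w_0$ for an integrable function $w_0$ whose transform is $W_0$.

\subsection{Proof of Theorem \ref{thm:R} --- the upper bound}
We follow the Mellin transform method of Cowling and Mauceri \cite{cm}. Apply \eqref{eq:inv} to $w_0$ and to $2e^{2s}\exp(-e^{2s})$, whose transform is $\Gamma(1+iu/2)$. This gives
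\[
m_k(e^ar)=e^{-r^2}+\int_\R r^{-iu}\phi(u)\,du,\qquad\phi(u)=\frac{W_0(u)-\Gamma(1+iu/2)}{2\pi iu}.
\]
By Proposition \ref{pro:W},
\[
\|\phi\|_{L^1(\R)}\le C+\frac1\pi\int_1^\infty\frac{du}{u\sqrt{1+u^2/k^2}}\le\frac1\pi\log k+C.
\]
We also have the pointwise bound
\[
\sup_{t>0}|m_k(t\sqrt{-\Delta})f|\le\sup_{t>0}|e^{t\Delta}f|+\int_\R|(-\Delta)^{-iu/2}f|\,|\phi(u)|\,du.
\]
The heat maximal operator is bounded on $L^2(\R^d)$ by an absolute constant \cite[Chapter III]{stein70}, and the imaginary powers of $-\Delta$ are unitary. Minkowski's inequality completes the proof.

\subsection{Proof of Theorem \ref{thm:R} --- the lower bound}
Let $Z$ be a standard normal variable, let $\sigma=k^{-1/4}$, and define
\[
m^\sharp(r)=\E\,m_k(e^{a+\sigma Z}r).
\]
This is an average of dilates of $m_k$, so the operator $\sup_t|m^\sharp(t\sqrt{-\Delta})f|$ has $L^2(\R^d)$ norm at most $A(k,d)$. We apply \eqref{eq:inv} with $W_1(u)=W_0(u)e^{-\sigma^2u^2/2}$ and $W_2(u)=e^{-\sigma^2u^2/2}$. By Proposition \ref{pro:W},
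\[
|m^\sharp(e^s)-\Pp(\sigma Z>s)|\le\frac1{2\pi k}\int_\R|u|e^{-\sigma^2u^2/2}\,du\le k^{-1/2}.
\]
Together with Chebyshev's inequality this yields
\begin{equation}\label{eq:step}
|m^\sharp(r)-\ind_{[0,1]}(r)|\le2k^{-1/4}\qquad\text{if }|\log r|\ge k^{-1/8}.
\end{equation}

Let $Q=\lfloor\min\{k^{1/40},e^{c_0\ell(d)}\}\rfloor$. Since $A(k,d)\ge1$, we may assume that $Q\ge Q_0$. Take $g$ from Proposition \ref{pro:g} and put $r_j=(j+\frac12)^{1/2}$ for $1\le j\le Q^4$, so that $S_*g=\max_j|S_{r_j}g|$. For $\xi$ in the spectrum of $g$,
\[
\Bigl|\log\frac{|\xi|}{r_j}\Bigr|\ge\frac1{8Q^4}\ge Q^{-5}\ge k^{-1/8}.
\]
Hence, by \eqref{eq:step} and Parseval's identity,
\[
\sum_{j=1}^{Q^4}\bigl\|m^\sharp(r_j^{-1}\sqrt{-\Delta})g-S_{r_j}g\bigr\|_2^2\le4Q^4k^{-1/2}\le4.
\]
Proposition \ref{pro:trans} now gives
\[
c\log Q\le\|S_*g\|_2\le A(k,d)+2\le3A(k,d),
\]
and Theorem \ref{thm:R} is proved.

\section{Radial multipliers --- proof of Theorem \ref{thm:psi}}\label{sec:psi}

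Denote by $B_d$ the norm of the maximal operator on $L^2(\R^d)$. If $\psi(s)=\int e^{isu}\,d\mu(u)$, then
\[
|\psi(\sqrt{-\Delta}-\lambda)f|\le\int|e^{iu\sqrt{-\Delta}}f|\,d|\mu|(u)
\]
for every $\lambda$. Thus $B_d\le\|\psi\|_{FS}$. It remains to assume that $B=\liminf_dB_d$ is finite and to prove that $\|\psi\|_{FS}\le B$.

\emph{Step 1: products.} Let $f$, $\Lambda$ and $F$ be as in \eqref{eq:f} and \eqref{eq:pairing}, with arbitrary $r$, $\omega_l$ and $\zeta_l$, and let $d\ge4n(D+1)$. Multiply the map from Proposition \ref{pro:prod}(b) by $\rho_q/(4q)$ and call the result $\Phi_q$. As $q\to\infty$ we have $\rho_q/q\to4\sqrt\Omega$. Therefore \eqref{eq:shell} implies that
\[
|\Phi_q(\kappa)|-\frac{\rho_q^2}{4q}\longrightarrow\lambda\qquad\text{for $\kappa$ in the spectrum of $f^\lambda$.}
\]
Apply Proposition \ref{pro:trans} to $\Phi_q$ and the multipliers $\psi(|\xi|-\rho_q^2/(4q)-y)$, where $y$ runs over the finitely many values of $\Lambda$. Letting $q\to\infty$, we obtain
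\[
\Bigl\|\max_y\Bigl|\sum_\lambda\psi(\lambda-y)f^\lambda\Bigr|\Bigr\|_2\le B_d.
\]
This holds for all large $d$, so \eqref{eq:pairing} gives $|\langle\psi,F\rangle|\le B$.

\emph{Step 2: phases.} Let $\omega,b>0$, $|\zeta|=1$ and $\phi_{\omega,\zeta}(u)=\im(\zeta(e^{i\omega u}-1))$. By \eqref{eq:Fzeta} and Proposition \ref{pro:pair}(b),
\[
\|F_\zeta(\omega\,\cdot)-1-i\gamma\phi_{\omega,\zeta}\|_\mA\le C\gamma^2.
\]
As $r\to\infty$ we have $\gamma\to0$, and so $F_\zeta(\omega\,\cdot)^{\lfloor b/\gamma\rfloor}\to\exp(ib\phi_{\omega,\zeta})$ in $\mA$. Step 1 applies to finite products of these powers. Every real-valued $\phi\in\mA$ is, up to a real additive constant, a limit in $\mA$ of finite sums of functions $b\phi_{\omega,\zeta}$. Since $\langle\psi,\cdot\rangle$ is continuous on $\mA$, we conclude that
\begin{equation}\label{eq:phase}
|\langle\psi,e^{i\phi}\rangle|\le B\qquad\text{for all real-valued }\phi\in\mA.
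\end{equation}

\emph{Step 3: the unit ball.} We use the averaging formula from Harris's proof \cite{harris} of the Russo--Dye theorem. Let $G(u)=\sum_{j=1}^Jc_je^{is_ju}$ satisfy $\|G\|_\infty<1$. The power $G^n$ has at most $(n+1)^J$ frequencies. Hence $\|G^n\|_\mA\le(n+1)^{J/2}\|G\|_\infty^n$, by the Cauchy--Schwarz inequality and Parseval's identity. For $|\zeta|=1$ the power series of $\log(1+\overline\zeta G)$ therefore converges in $\mA$, and
\[
\zeta\exp\bigl(2i\im\log(1+\overline\zeta G)\bigr)=\frac{\zeta+G}{1+\zeta\overline G}=(\zeta+G)\sum_{n\ge0}(-\zeta\overline G)^n.
\]
The last series converges in $\mA$ uniformly in $\zeta$, and the mean of the right-hand side over the unit circle is $G$. So \eqref{eq:phase} gives $|\langle\psi,G\rangle|\le B$. By homogeneity,
\[
\Bigl|\sum_jc_j\psi(s_j)\Bigr|\le B\sup_{u\in\R}\Bigl|\sum_jc_je^{is_ju}\Bigr|
\]
for all finite sums. By the Bochner--Eberlein theorem \cite[Theorem 1.9.1]{rudin}, a continuous function with this property is the Fourier--Stieltjes transform of a measure of total variation at most $B$. This proves Theorem \ref{thm:psi}.

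\end{document}
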